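\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{\rm(\roman{enumi})}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\Om}{\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\di}{\mathrm d}
\newcommand{\Fi}{\mathcal F}

\begin{document}

\title{Frozen percolation on regular trees is not unique in law}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
In frozen percolation, the edges of a graph open at i.i.d.\ uniform activation times, except that infinite open clusters are not allowed to grow. Aldous constructed such a process on the 3-regular tree with a law that is invariant under automorphisms. It has remained open whether the freezing rule and invariance determine this law. We show that they do not. On every regular tree of degree at least three there is a one-parameter family of invariant, mixing solutions, no two of which have the same density of frozen edges. Aldous' process is the only invariant solution in which the two sides of an edge evolve independently until that edge is activated. We deduce that no invariant solution is a function of the activation times, even if additional i.i.d.\ randomness is allowed.
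\end{abstract}

\tableofcontents

\section{Introduction and main results}

\subsection{Introduction}

Frozen percolation is a model of gelation due to Aldous \cite{Ald00}. Each edge of an infinite graph tries to open once, at a uniformly distributed time. It succeeds if both its endvertices lie in finite open clusters, and it is frozen otherwise. This is an equation for the set of frozen edges rather than a construction of it. On $\mathbb Z^2$ the equation has no solution, by an argument of Benjamini and Schramm (see \cite[Section~3]{BT01}). On the 3-regular tree, Aldous found a solution whose law is invariant under automorphisms. The cluster probabilities of this solution also arise as limits when large finite clusters are frozen \cite{BKN12}.

Two questions of uniqueness arise. The first is whether Aldous' solution is a function of the activation times, a property called endogeny. R\'ath, Swart and Terpai \cite{RST21} proved that it is not. R\'ath, Swart and Sz\H oke \cite{RSS22} then restricted freezing to a geometric sequence of times, on a related scale invariant tree, and showed that the answer depends on the ratio of the sequence.

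The second question is whether Aldous' solution is the only invariant one in law. The known results, \cite[Thm~2]{RST21} and \cite[Thm~1]{RSS22}, concern oriented versions of the model, and they assume that disjoint branches of the tree are independent. Whether the freezing rule and invariance alone determine the law is stated as an open problem in \cite[Subsection~1.1]{RST21}.

We answer this second question negatively, in all degrees. Using the method of \cite{RSS22}, we show that right after the critical time the process contains randomness that is not present in the activation times. We then feed this randomness back into later activation times, in such a way that these remain i.i.d. Once other solutions are known to exist, one may ask what distinguishes that of Aldous, and whether some other solution is endogenous. We answer these questions too.

\subsection{Frozen percolation on regular trees}

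Let $(T,E)$ be the regular tree of degree $d=b+1\geq3$, and let $p:=1/b$ be its critical percolation parameter. Let $U=(U_e)_{e\in E}$ be i.i.d.\ uniform on $[0,1]$. For $F\subset E$ and $t\in[0,1]$, put
\[
E_t:=\{e:U_e\leq t\}\quad\text{and}\quad O_t:=E_t\setminus F.
\]
At time $t$, the edges in $O_t$ are \emph{open}, those in $E_t\cap F$ are \emph{frozen}, and the others are \emph{closed}. A random pair $(U,F)$ is a \emph{solution} if a.s., for all $e\in E$,
\begin{equation}\label{frz}
e\in F\ \Leftrightarrow\ \text{an endvertex of $e$ lies in an infinite cluster of }O_{U_e}\setminus\{e\}.
\end{equation}
It is \emph{invariant} if its law is preserved by all automorphisms of $T$. For $d=3$, these are conditions (i) and (ii) of \cite[Thm~1]{RST21}. An invariant process is \emph{mixing} if $\mathrm{Cov}(\phi,\psi\circ\gamma_n)\to0$ for all bounded measurable $\phi,\psi$ and all automorphisms $\gamma_n$ that move a fixed vertex to infinity.

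For an oriented edge $(v,w)$, we write $U_{vw}:=U_{\{v,w\}}$. The \emph{branch} $T_{vw}$ is the component of $w$ after removal of $\{v,w\}$. Its edge set is $E_{vw}$, and $\Om_{vw}:=(U_e)_{e\in E_{vw}}$. For a finite nonempty subtree $S$, let $E_S$ be the set of edges with at least one endvertex in $S$. Let $\partial S$ be the set of oriented edges $(v,w)$ with $v\in S$ and $w\notin S$. We call these $w$ the \emph{leaves} of $E_S$.

\subsection{Burning times}

Let $I:=[0,1]\cup\{\infty\}$. For $s,y\in I$, put $\Phi[s](y):=y$ if $y>s$ and $\Phi[s](y):=\infty$ otherwise. Aldous' construction attaches an $I$-valued \emph{burning time} $Y_{vw}$ to each oriented edge. One may think of it as the time at which $w$ would join an infinite cluster if the branch $T_{vw}$ were left alone. The burning times satisfy
\begin{equation}\label{rec}
Y_{vw}=\min_{x\sim w,\ x\neq v}X_{wx}\quad\text{with}\quad X_{wx}:=\Phi[U_{wx}](Y_{wx}).
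\end{equation}
The associated Recursive Distributional Equation (RDE), in the sense of \cite{AB05}, is
\begin{equation}\label{RDE}
Y\overset{\rm d}{=}\min_{1\leq i\leq b}\Phi[\tau_i](Y_i).
\end{equation}
Here the $Y_i$ are copies of $Y$, the $\tau_i$ are uniform on $[0,1]$, and all are independent. Define a law $\nu$ on $I$ by
\begin{equation}\label{nu}
\nu\big((t,\infty]\big):=g(t)^b\quad\text{with}\quad g(t):=1\wedge(bt)^{-1/(b-1)}\qquad(0\leq t\leq1).
\end{equation}
Given burning times, we set
\begin{equation}\label{FY}
Y_{\{v,w\}}:=Y_{vw}\wedge Y_{wv}\quad\text{and}\quad F:=\{e:U_e\geq Y_e\}.
\end{equation}

\begin{lemma}[Aldous' solution]\label{L:Ald}
There is a unique law of $(U,Y)$ such that \eqref{rec} holds a.s.\ and, for each finite subtree $S$, the variables $(Y_f)_{f\in\partial S}$ are i.i.d.\ with law $\nu$ and independent of $(U_e)_{e\in E_S}$. Let $F$ be given by \eqref{FY}. Then a.s., for all $e\in E$ and $t\in[0,1]$,
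\begin{equation}\label{perc}
Y_e\leq t\ \Leftrightarrow\ \text{an endvertex of $e$ lies in an infinite cluster of }O_t\setminus\{e\}.
\end{equation}
In particular, $(U,F)$ is an invariant solution.
\end{lemma}

We call $(U,F)$ \emph{Aldous' solution}. The construction is that of \cite{Ald00}, and other degrees are discussed in \cite[Section~8]{Ban04}. Since we need the precise form \eqref{perc}, we give a proof in Subsection~\ref{S:exist}. We have $\P[e\in F]=1-\int_0^1g(t)^{2b}\di t$, which is $17/48$ for $d=3$.

\subsection{Uniqueness in law}

Up to time $p$, no solution has any frozen edges. Our main result says that uniqueness in law is lost immediately afterwards.

\begin{theorem}[Nonuniqueness in law]\label{T:main}
Let $d\geq3$ and $p<t_1\leq1$, and let $(U,F)$ be Aldous' solution. There exist $c>0$ and invariant, mixing solutions $(U^\la,F^\la)$, indexed by $|\la|<\frac12$, such that
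\[
\P\big[e\in F^\la,\ U^\la_e\leq t\big]=\P\big[e\in F,\ U_e\leq t\big]+c\la\qquad(t_1\leq t\leq1).
\]
\end{theorem}

So already the law of the frozen set alone is not unique. On the 3-regular tree, every number sufficiently close to $17/48$ is the density of frozen edges of an ergodic invariant solution. We prove Theorem~\ref{T:main} in Section~\ref{S:nonuni}.

The \emph{history} of a branch up to time $t$ is
\[
H_{vw}(t):=\big(\Om_{vw},\ F\cap E_t\cap E_{vw}\big).
\]
We call a solution \emph{separated} if, for each edge $\{v,w\}$ and each $t<1$, the random variables $U_{vw}$, $H_{vw}(t)$ and $H_{wv}(t)$ are independent conditionally on $U_{vw}>t$. This condition does not refer to burning times or to an oriented process.

\begin{theorem}[Uniqueness of separated solutions]\label{T:sep}
Let $d\geq3$. Aldous' solution is separated, and every invariant separated solution has the same law.
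\end{theorem}

The nonendogeny theorem of \cite{RST21} is about one particular solution. The next result covers all invariant ones.

\begin{theorem}[No strong solutions]\label{T:strong}
Let $d\geq3$, and let $V=(V_v)_{v\in T}$ be i.i.d.\ uniform and independent of $U$. There is no solution $(U,F)$ such that the law of $(U,V,F)$ is invariant and $F$ is a.s.\ a measurable function of $(U,V)$.
\end{theorem}

Theorems~\ref{T:sep} and \ref{T:strong} are proved in Section~\ref{S:sep}. In the solutions of Theorem~\ref{T:main} with $\la\neq0$, future activation times are correlated with the present state of the process. We do not know if this can be avoided.
\begin{quote}
\textbf{Question 1} Consider an invariant solution in which, for each $t$, the activation times of the closed edges are i.i.d.\ uniform on $(t,1]$ given the whole process up to time $t$. Must it have the law of Aldous' solution?
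\end{quote}

\subsection{The bivariate RDE}

Theorems~\ref{T:main} and \ref{T:strong} both rest on the following estimate. In Aldous' solution, let $Y:=Y_{vw}$, and let $Y'$ be a conditionally independent copy of $Y$ given $U$. Let $\tau$ be uniform on $[0,1]$ and independent of $(Y,Y')$.

\begin{proposition}[Undetermined burning times]\label{P:biv}
There is a $\kappa=\kappa(d)>0$ such that
\[
C_0(t):=\P\big[Y'\leq\tau<Y\leq t\big]\geq\kappa(t-p)^2\qquad(p\leq t\leq1).
\]
\end{proposition}

This is a quantitative form of nonendogeny, which for $d=3$ is the main result of \cite{RST21}. Our proof, in Section~\ref{S:biv}, adapts the central idea of \cite{RSS22}. There, scale invariance reduces the bivariate version of the RDE to a recursion for one function, the signature. Endogeny is then decided by the sign of its derivative at the diagonal solution. This derivative is a constant minus a series, and the series turns into the divergent $\sum_n4/(2n-1)$ as freezing becomes continuous in time. We do not have exact scale invariance in general degree. Instead, we compare a signature with the largest scale invariant profile that lies below it. At the point of contact, the same logarithmic divergence keeps the profile away from zero.

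Two further ideas come from ergodic theory. In Section~\ref{S:nonuni} we multiply centred variables across edges of a tree, as in the example of Ornstein and Weiss \cite{OW87}. The counting argument in Subsection~\ref{S:strong} is modelled on Kerr's theorem \cite{Ker14} that nontrivial factors of Bernoulli shifts have positive sofic entropy. Neither result is used as such.

\section{Aldous' solution}

\subsection{Existence}\label{S:exist}

In this subsection we prove Lemma~\ref{L:Ald}. For later use, we start from an arbitrary solution $\mu$ of \eqref{RDE}.

For a finite subtree $S$, take $(Y_f)_{f\in\partial S}$ i.i.d.\ with law $\mu$ and independent of $(U_e)_{e\in E_S}$. Define the other burning times on $E_S$ by \eqref{rec}. By \eqref{RDE}, these laws are consistent when a vertex is added to $S$. Kolmogorov's theorem therefore gives a unique, and hence invariant, process $(U,Y)$. We call it the \emph{$\mu$-process}.

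Let $W_{vw}$ consist of $\Om_{vw}$, $Y_{vw}$, and the burning times of the edges of $T_{vw}$ oriented away from $w$. Then for each finite subtree $S$,
\begin{equation}\label{indep}
\text{the variables $W_f$ $(f\in\partial S)$ and $U_e$ $(e\in E_S)$ are independent,}
\end{equation}
since within any larger subtree they are computed from disjoint families of independent variables. In particular, $W_{vw}$, $W_{wv}$ and $U_{vw}$ are independent.

If $x_0,x_1,x_2$ is a path, then \eqref{rec} and the inequality $X_{x_1x_0}\geq Y_{x_1x_0}$ give
\begin{equation}\label{back}
Y_{x_2x_1}\geq Y_{\{x_0,x_1\}}.
\end{equation}
The next lemma is deterministic. It holds on $T$, and also on $E_S$ with arbitrary values on $\partial S$. All paths are self-avoiding.

\begin{lemma}[Open paths]\label{L:path}
Assume \eqref{rec} and \eqref{FY}.
\begin{enumerate}
\item Let $x_0,x_1,\ldots$ be a path whose edges after the first are not in $F$. Then $Y_{x_ix_{i+1}}$ is nondecreasing in $i$.
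\item Let $Y_{x_0x_1}=Y_{\{x_0,x_1\}}=z\leq1$. Then there is a path $x_0,x_1,\ldots$, infinite or ending in a leaf, with $Y_{x_ix_{i+1}}=z$ for all $i$, whose edges after the first are activated before time $z$ and are not in $F$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\{x_i,x_{i+1}\}\notin F$, then $Y_{x_ix_{i+1}}=X_{x_ix_{i+1}}\geq Y_{x_{i-1}x_i}$. This proves (i). For (ii), choose $x_{i+1}$ to attain the minimum in \eqref{rec} for $Y_{x_{i-1}x_i}$. Then $U_{x_ix_{i+1}}<z=Y_{x_ix_{i+1}}$. By \eqref{back} and induction, $Y_{\{x_i,x_{i+1}\}}=z$, so this edge is not in $F$.
\end{proof}

In the $\mu$-process, put $g_\mu(t):=\P[X_{vw}>t]$, so that $\P[Y_{vw}>t]=g_\mu(t)^b$. Let $\mathcal C_{vw}(t)$ be the set of vertices of $T_{vw}$ that can be reached from $w$ along oriented edges $(x,y)$ with $U_{xy}\leq t<Y_{xy}$.

\begin{lemma}[Unburnt clusters]\label{L:GW}
Let $g_\mu(t)>0$. Given $Y_{vw}>t$, the set $\mathcal C_{vw}(t)$ is a Galton--Watson tree whose offspring law is binomial with parameters $b$ and $tg_\mu(t)^{b-1}$.
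\end{lemma}

\begin{proof}
Given $Y_{vw}>t$, the $b$ pairs $(U_{wx},W_{wx})$ are independent, and each is conditioned on $X_{wx}>t$. This event has probability $g_\mu(t)$. It contains the event $\{U_{wx}\leq t<Y_{wx}\}$, which has probability $tg_\mu(t)^b$. On the latter, $W_{wx}$ is conditioned only on $Y_{wx}>t$, so we can iterate.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{L:Ald}]
We have $btg(t)^{b-1}=1$ on $[p,1]$. So if $Y$ has law $\nu$, then
\[
\P[\Phi[\tau](Y)\leq t]=-\int_0^tr\,\di(g^b)(r)=1-g(t).
\]
Hence $\nu$ solves \eqref{RDE} and $g_\nu=g$. It remains to prove \eqref{perc} for the $\nu$-process. The implication from left to right is Lemma~\ref{L:path}(ii).

Conversely, let $e=\{x_0,x_1\}$, let $x_1,x_2,\ldots$ be an infinite path in $O_t\setminus\{e\}$, and suppose that $Y_{x_0x_1}>t$. Choose a rational $r\in[t,1]$ with $Y_{x_0x_1}>r$. By Lemma~\ref{L:path}(i), the path lies in $\mathcal C_{x_0x_1}(r)$. Since $brg(r)^{b-1}\leq1$, Lemma~\ref{L:GW} shows that a.s.\ this happens for no oriented edge and no rational $r$.
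\end{proof}

\subsection{Cut-off and mixing}

We now work with the $\nu$-process. As in \cite{RSS22}, let $c_t(y):=y$ if $y\leq t$ and $c_t(y):=\infty$ otherwise. Let $\Fi_t$ be the $\sigma$-field generated by all $c_t(U_e)$ and $c_t(Y_{vw})$.

\begin{lemma}[Cut-off]\label{L:cut}
Let $0<t<1$.
\begin{enumerate}
\item On $\{U_{vw}>t\}$, the variables $c_t(Y_{xy})$ with $y\in T_{vw}$ are functions of $W_{vw}$.
\item Given $\Fi_t$, the activation times that exceed $t$ are i.i.d.\ uniform on $(t,1]$. Consequently, $\P[A\,|\,U]$ is $\Fi_t$-measurable for each $A\in\Fi_t$.
\end{enumerate}
\end{lemma}

\begin{proof}
One checks that $c_t(\Phi[s](y))=\Phi[c_t(s)](c_t(y))$, so the cut-off variables also satisfy \eqref{rec}. The variables in (i) are therefore computed from $W_{vw}$ and $c_t(X_{wv})$, and the latter is $\infty$ when $U_{vw}>t$.

For edges in $E_S$, the first claim of (ii) holds by \eqref{indep} if we condition only on $(c_t(U_e))_{e\in E_S}$ and $(c_t(Y_f))_{f\in\partial S}$. As $S\uparrow T$, the $\sigma$-fields generated by these variables increase to $\Fi_t$, and we apply martingale convergence. It follows that $U$ and $\Fi_t$ are conditionally independent given $(c_t(U_e))_{e\in E}$, which gives the second claim.
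\end{proof}

\begin{lemma}[Mixing]\label{L:mix}
The $\nu$-process is mixing.
\end{lemma}

\begin{proof}
By approximation, it suffices to consider bounded functions $\phi,\psi$ of the variables in two balls of fixed radius that are far apart. Let $x_0,\ldots,x_n$ be the path joining the balls. For $0<i<n$, pick a neighbour $z_i$ of $x_i$ off the path. Call $x_i$ a barrier if
\[
X_{x_iz_i}\leq U_{x_{i-1}x_i}\wedge U_{x_ix_{i+1}}.
\]
At a barrier, $X_{x_{i-1}x_i}=X_{x_{i+1}x_i}=\infty$, whatever the other variables are. For even $i$, these events are independent and have the same positive probability.

Let $m:=\lfloor n/2\rfloor$. With probability tending to one as $n\to\infty$, there are barriers $x_i$ and $x_j$ with $i<m$ and $j>m+1$. On this event, $\phi$ agrees with a bounded function of $W_{x_{m+1}x_m}$, and $\psi$ agrees with a bounded function of $W_{x_mx_{m+1}}$. These are independent.
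\end{proof}

\section{A lower bound for the bivariate RDE}\label{S:biv}

In this section we prove Proposition~\ref{P:biv}. We perturb the bivariate RDE so as to exclude the diagonal solution, and we obtain a bound that is uniform in the perturbation. We use that on $[p,1]$,
\begin{equation}\label{gprop}
btg(t)^{b-1}=1,\qquad g(t)\geq\tfrac12,\qquad-g'(t)=\frac{g(t)}{(b-1)t}\geq\frac1{2b}.
\end{equation}

\subsection{The perturbed equation}

Write $\Om:=\Om_{vw}$, and let $\Lambda(\Om)$ be the conditional law of $Y_{vw}$ given $\Om$. By \eqref{indep}, this is also its conditional law given $U$. By \eqref{rec} and \eqref{indep}, $\Lambda(\Om_{vw})$ is a.s.\ the law of $\min_x\Phi[U_{wx}](Y_x)$, where the $Y_x$ are independent with laws $\Lambda(\Om_{wx})$.

Fix $0<\eps\leq\frac12$. Mark each edge of $T_{vw}$ independently with probability $\eps$. Let $\Om^\eps$ be obtained from $\Om$ by resampling the times of all marked edges and of all edges behind a marked edge. In this section, let $Y,Y'$ be conditionally independent given $(\Om,\Om^\eps)$, with laws $\Lambda(\Om)$ and $\Lambda(\Om^\eps)$. The pair $(Y,Y')$ is symmetric and has marginals $\nu$. Decomposing at $w$, we see that
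\begin{equation}\label{biv}
(Y,Y')\overset{\rm d}{=}\Big(\min_{1\leq i\leq b}X_i,\ \min_{1\leq i\leq b}X'_i\Big),
\end{equation}
where the $(X_i,X_i')$ are independent copies of a pair $(X,X')$ defined as follows. With probability $1-\eps$, it is $(\Phi[\tau](Y),\Phi[\tau](Y'))$. With probability $\eps$, its coordinates are independent copies of $\Phi[\tau](Y)$.

For $p\leq s\leq t\leq1$, define
\begin{gather*}
a(s,t):=\P[Y\leq s,\ Y'>t],\qquad\alpha(s,t):=\P[X\leq s,\ X'>t],\\
C_\eps(s):=\P[Y'\leq\tau<Y\leq s]=\E\big[(Y-Y')^+;\,Y\leq s\big].
\end{gather*}
These functions are continuous and nondecreasing in $s$, and they vanish at $s=p$. The function $a$ plays the role of the signature in \cite{RSS22}. From \eqref{biv} we get
\begin{align}
a(s,t)&=g(t)^b-\big(g(t)-\alpha(s,t)\big)^b,\label{b1}\\
\alpha(s,t)&=(1-\eps)\Big(\int_p^sr\,a(\di r,t)+C_\eps(s)\Big)+\eps\big(1-g(s)\big)g(t).\label{b2}
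\end{align}
For \eqref{b2}, note that $\Phi[\tau](Y)\leq s$ and $\Phi[\tau](Y')>t$ hold together precisely if $\tau<Y\leq s$ and either $Y'>t$ or $Y'\leq\tau$. We set
\[
u(t):=\alpha(t,t)\quad\text{and}\quad\Sigma(t):=C_\eps(t)+\eps\big(1-g(t)\big).
\]

\begin{lemma}[Three inequalities]\label{L:three}
For $p\leq t\leq1$,
\begin{gather}
u(t)^2\leq2\Sigma(t),\qquad\int_p^tu(r)\,\di r\leq2b\Sigma(t),\label{up}\\
u(t)\geq\frac1{2b}\int_p^t\frac{\Sigma(\di s)}{t-s+\eps+2u(t)}.\label{low}
\end{gather}
\end{lemma}

\begin{proof}
Let $A(t):=\E[t-Y;\,Y\leq t<Y']$. Setting $s=t$ in \eqref{b2} gives
\[
u(t)\leq ta(t,t)-A(t)+\Sigma(t).
\]
By \eqref{b1} and \eqref{gprop},
\[
ta(t,t)=g(t)\int_0^{u(t)/g(t)}(1-y)^{b-1}\di y\leq u(t)-\tfrac12u(t)^2.
\]
Hence $\frac12u(t)^2+A(t)\leq\Sigma(t)$, which proves the first inequality in \eqref{up}. Next, \eqref{b1} gives $a(r,r)\geq g(r)^{b-1}u(r)\geq u(r)/b$. By the symmetry of $(Y,Y')$,
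\[
\int_p^ta(r,r)\,\di r=\E\big[(Y'\wedge t-Y)^+\big]=C_\eps(t)+A(t)\leq2\Sigma(t).
\]
This proves the second inequality.

For \eqref{low}, fix $t$ and write $\alpha=\alpha(s,t)$. By \eqref{b1} and \eqref{gprop}, we have $a(\di s,t)=t^{-1}(1-\alpha/g(t))^{b-1}\alpha(\di s,t)$. We insert this in \eqref{b2} and use that $1-\eps$ and $g(t)$ are at least $\frac12$. This gives the inequality of measures
\[
\Big[1-(1-\eps)\frac st\Big(1-\frac\alpha{g(t)}\Big)^{b-1}\Big]\alpha(\di s,t)\geq\tfrac12\Sigma(\di s).
\]
The expression in square brackets is at most
\[
\eps+\frac{t-s}t+\frac{(b-1)\alpha}{g(t)}\leq b\big(t-s+\eps+2u(t)\big).
\]
Dividing and integrating over $s\in[p,t]$ yields \eqref{low}.
\end{proof}

\subsection{Comparison with a scale invariant profile}

\begin{proof}[Proof of Proposition~\ref{P:biv}]
By \eqref{gprop}, $\Sigma(p+\delta)\geq\eps\delta/(2b)$. Therefore
\[
k:=\inf_{0<\delta\leq1-p}\delta^{-2}\Sigma(p+\delta)
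\]
is positive and is attained at some $\delta$, which we now fix. Then $\eps\leq2bk\delta$, and by \eqref{up}, $u\leq\sqrt{2k}\,\delta$ on $[p,p+\delta]$. So on this interval,
\[
\eps+2u\leq\gamma\delta\quad\text{with}\quad\gamma:=2bk+2\sqrt{2k}.
\]
Using \eqref{up}, \eqref{low}, and the bound $\Sigma(p+\delta/2)\geq k\delta^2/4$, we find
\[
2bk\delta^2\geq\int_p^{p+\delta}u(r)\,\di r
\geq\frac1{2b}\int_p^{p+\delta/2}\Sigma(\di s)\int_s^{s+\delta/2}\frac{\di r}{r-s+\gamma\delta}
\geq\frac{k\delta^2}{8b}\log\Big(1+\frac1{2\gamma}\Big).
\]
Thus $\log(1+1/(2\gamma))\leq16b^2$. This forces $k\geq\kappa$ for some $\kappa>0$ that depends only on $b$. We conclude that $C_\eps(t)+\eps\geq\kappa(t-p)^2$ for all $t\in[p,1]$.

Finally, $\phi(\Om^\eps)\to\phi(\Om)$ in $L^1$ as $\eps\to0$, for each bounded measurable $\phi$. This is clear if $\phi$ depends on finitely many coordinates, and it follows in general by approximation, since $\Om^\eps$ has the law of $\Om$. Hence
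\[
C_\eps(t)=\int_0^t\E\big[\Lambda(\Om^\eps)([0,r])\,\Lambda(\Om)((r,t])\big]\di r\longrightarrow C_0(t).\qedhere
\]
\end{proof}

\section{Nonuniqueness in law}\label{S:nonuni}

\subsection{Main lemmas}

In this subsection we define the new solutions, state three lemmas, and derive Theorem~\ref{T:main} from them. Let $(U,Y)$ be the $\nu$-process, and let $(Y,Y')$ again denote the pair of Proposition~\ref{P:biv}. Since $C_0(t_1)>0$, we can fix $t_0\in(p,t_1)$ such that
\begin{equation}\label{t0}
\P[Y'\leq t_0<Y<t_1]>0.
\end{equation}
We call an edge $e$ \emph{late} if $U_e>t_0$. For each oriented edge, define
\begin{align*}
A_{vw}&:=\{Y_{wx}\leq U_{wx}\leq t_0\text{ for all }x\sim w,\ x\neq v\},&P_{vw}&:=\P[A_{vw}\,|\,U],\\
B_{vw}&:=\{Y_{vw}\leq t_0\},&Q_{vw}&:=\P[B_{vw}\,|\,U].
\end{align*}
On $A_{vw}$, the vertex $w$ is a dead end: all its edges other than $\{v,w\}$ are frozen by time $t_0$, and $Y_{vw}=\infty$. On $B_{vw}$, it has burnt by time $t_0$. In both cases, we will see that the activation time of a late edge $\{v,w\}$ can be moved without affecting any other edge. Put
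\begin{gather*}
\xi_{vw}:=Q_{vw}1_{A_{vw}}-P_{vw}1_{B_{vw}},\qquad\eta_{vw}:=Q_{vw}-1_{B_{vw}},\\
J_{\{v,w\}}:=\xi_{vw}\eta_{wv}+\xi_{wv}\eta_{vw}.
\end{gather*}
By \eqref{indep}, $P_{vw}$ and $Q_{vw}$ are functions of $\Om_{vw}$. So $\xi_{vw}$ and $\eta_{vw}$ are functions of $W_{vw}$, are bounded by one in absolute value, and satisfy
\begin{equation}\label{cent}
\E[\xi_{vw}\,|\,\Om_{vw}]=\E[\eta_{vw}\,|\,\Om_{vw}]=0.
\end{equation}
By Lemma~\ref{L:cut}(ii), they are also $\Fi_{t_0}$-measurable.

Let $h$ be $-1$ on the left half of $(t_0,t_1)$, $+1$ on the right half, and $0$ elsewhere. For $|z|<1$, let $\Psi_z:[0,1]\to[0,1]$ be the inverse of $x\mapsto x+z\int_0^xh$. It maps $(t_0,t_1)$ onto itself and fixes all other points. It sends the uniform law to the law with density $1+zh$, and $\Psi_0$ is the identity. For $|\la|<\frac12$, we define
\begin{equation}\label{new}
U^\la_e:=\Psi_{\la J_e}(U_e)\quad\text{and}\quad F^\la:=\{e:U^\la_e\geq Y_e\}.
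\end{equation}
Note that the burning times $Y_e$ in \eqref{new} are those of the original process.

\begin{lemma}[The new activation times]\label{L:iid}
The variables $(U^\la_e)_{e\in E}$ are i.i.d.\ uniform on $[0,1]$.
\end{lemma}

\begin{lemma}[The new frozen set]\label{L:sol}
The pair $(U^\la,F^\la)$ a.s.\ satisfies \eqref{frz}.
\end{lemma}

\begin{lemma}[The new density]\label{L:dens}
There is a $c>0$ such that $\P[Y_e\leq U^\la_e\leq t]=\P[Y_e\leq U_e\leq t]+c\la$ for all $t\in[t_1,1]$ and $|\la|<\frac12$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{T:main}]
By Lemmas~\ref{L:iid} and \ref{L:sol}, $(U^\la,F^\la)$ is a solution. Automorphisms preserve the law of $(U,Y)$ and the $\sigma$-field of $U$, so they commute with conditional expectation given $U$. Hence the map $(U,Y)\mapsto(U^\la,F^\la)$ a.s.\ commutes with each automorphism. Invariance and mixing now follow from Lemmas~\ref{L:Ald} and \ref{L:mix}. The formula for the density is Lemma~\ref{L:dens}.
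\end{proof}

\subsection{The new activation times}

\begin{proof}[Proof of Lemma~\ref{L:iid}]
We first claim that for each finite nonempty $D\subset E$,
\begin{equation}\label{leaf}
\E\Big[\prod_{e\in D}J_e1_{\{e\text{ is late}\}}\,\Big|\,U\Big]=0.
\end{equation}
Since $T$ is a tree, we can choose $\{v,w\}\in D$ so that all other edges of $D$ lie in $E_{wv}$. We work on the event that $\{v,w\}$ is late.

By Lemma~\ref{L:cut}(i), the variables $\xi_{xy}$ and $\eta_{xy}$ with $y\in T_{wv}$ are then functions of $(U,W_{wv})$. (If $y=v$ and $x\neq w$, the definition of $A_{xy}$ mentions $Y_{vw}$, but this event fails anyway because $U_{vw}>t_0$.) Thus the product in \eqref{leaf} has the form $\xi_{vw}Z_1+\eta_{vw}Z_2$, where $Z_1,Z_2$ are bounded functions of $(U,W_{wv})$. By \eqref{indep} and \eqref{cent}, $\xi_{vw}$ and $\eta_{vw}$ have conditional mean zero given $(U,W_{wv})$. This proves \eqref{leaf}.

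Now let $\phi_e$ $(e\in D)$ be bounded measurable functions on $[0,1]$. Put
\[
\bar\phi_e:=\E\big[\phi_e(U_e)\,\big|\,c_{t_0}(U_e)\big]\quad\text{and}\quad m_e:=\frac1{1-t_0}\int_0^1\phi_e(x)h(x)\,\di x.
\]
The $J_e$ are $\Fi_{t_0}$-measurable, so Lemma~\ref{L:cut}(ii) gives
\[
\E\Big[\prod_{e\in D}\phi_e(U^\la_e)\,\Big|\,\Fi_{t_0}\Big]=\prod_{e\in D}\big(\bar\phi_e+\la m_eJ_e1_{\{e\text{ is late}\}}\big).
\]
Expand the product and take expectations. The $\bar\phi_e$ are functions of $U$, so by \eqref{leaf} only the term $\E[\prod_e\bar\phi_e]=\prod_e\int_0^1\phi_e$ remains.
\end{proof}

\subsection{The new frozen set}

\begin{proof}[Proof of Lemma~\ref{L:sol}]
Let $O^\la_t:=\{e\notin F^\la:U^\la_e\leq t\}$. Suppose that an edge $e'$ lies in exactly one of the sets $O_t$ and $O^\la_t$. Then $U^\la_{e'}\neq U_{e'}$. Hence both times exceed $t_0$, we have $t>t_0$, and $J_{e'}\neq0$. So for some orientation $(v,w)$ of $e'$, one of $A_{vw}$ and $B_{vw}$ occurs.

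On $B_{vw}$ we would have $Y_{e'}\leq t_0$ and hence $e'\in F\cap F^\la$, which is impossible. So $A_{vw}$ occurs. All other edges at $w$ are then activated by time $t_0$, keep their activation times, and lie in $F\cap F^\la$. We call $w$ the tip of $e'$.

Fix $e\in E$ and let $t:=U^\la_e$. Consider an infinite path in $O_t\setminus\{e\}$ or in $O^\la_t\setminus\{e\}$ that starts at an endvertex of $e$. Suppose that it contains an edge $e'$ as above. The tip of $e'$ has no other open edge in either configuration, so it must be the starting point of the path. Then $e$ is one of the other edges at the tip. This gives $t\leq t_0$, a contradiction.

So $O_t\setminus\{e\}$ and $O^\la_t\setminus\{e\}$ contain the same infinite paths from the endvertices of $e$. By \eqref{perc}, such a path exists if and only if $Y_e\leq t$, that is, if and only if $e\in F^\la$.
\end{proof}

\subsection{The new density}

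\begin{proof}[Proof of Lemma~\ref{L:dens}]
Let $e=\{v,w\}$. The pair $(J_e,Y_e)$ is a function of $(W_{vw},W_{wv})$, so it is independent of $U_e$. Given this pair, $U^\la_e$ has density $1+\la J_eh$. The formula of the lemma therefore holds with
\[
c:=\E[J_eG(Y_e)],\quad\text{where}\quad G(y):=\int_0^11_{\{x\geq y\}}h(x)\,\di x.
\]
The function $G$ is positive on $(t_0,t_1)$ and zero elsewhere. On $B_{vw}$ we have $G(Y_e)=0$, and on $A_{vw}$ we have $Y_e=Y_{wv}$. By symmetry and independence,
\[
c=2\,\E[Q_{vw}1_{A_{vw}}]\,\E[\eta_{wv}G(Y_{wv})]=2\,\E[P_{vw}Q_{vw}]\,\E[Q_{wv}G(Y_{wv})].
\]
The last factor equals $\E[1_{\{Y'\leq t_0\}}G(Y)]$, which is positive by \eqref{t0}.

For the other factor, let $x$ range over the neighbours of $w$ other than $v$, and put
\[
\pi_x:=\P[Y_{wx}\leq U_{wx}\leq t_0\,|\,U],\qquad\pi'_x:=\P[U_{wx}<Y_{wx}\leq t_0\,|\,U].
\]
By \eqref{indep}, the pairs $(\pi_x,\pi'_x)$ are i.i.d.\ and $P_{vw}=\prod_x\pi_x$. Also $Q_{vw}\geq\max_x\pi'_x\geq\prod_x\pi'_x$. Since $\E[\pi_x\pi'_x]=C_0(t_0)$, Proposition~\ref{P:biv} gives $\E[P_{vw}Q_{vw}]\geq C_0(t_0)^b>0$.
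\end{proof}

\section{Separated solutions}\label{S:sep}

\subsection{Uniqueness in law}

In this subsection we prove Theorem~\ref{T:sep}. Aldous' solution is separated by Lemma~\ref{L:cut}(i) and \eqref{indep}. From now on, let $(U,F)$ be any invariant separated solution.

\begin{lemma}[Independent boundary times]\label{L:bdry}
There is a law $\mu$ on $[0,1)\cup\{\infty\}$ with the following property. For each finite subtree $S$, one can extend the probability space so that it carries i.i.d.\ variables $(\zeta_f)_{f\in\partial S}$ with law $\mu$, independent of $(U_e)_{e\in E_S}$, for which the following holds a.s.\ for all $t<1$. An endvertex of an edge of $E_S$ lies in an infinite cluster of $O_t$ if and only if it is joined in $O_t\cap E_S$ to a leaf $w$ with $\zeta_{vw}\leq t$, where $(v,w)\in\partial S$.
\end{lemma}

\begin{proof}
We first note a consequence of separation. Let $(x,y)$ be an oriented edge and let $s$ be rational. For a.e.\ $t>s$, the pair $(H_{xy}(s),H_{yx}(s))$ has the same law given $U_{xy}=t$ as given $U_{xy}>t$. Letting $s\uparrow t$, we find that for a.e.\ $t$,
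\begin{equation}\label{atjump}
\begin{array}{l}
(H_{xy}(t),H_{yx}(t))\text{ has the same law given $U_{xy}=t$ as given $U_{xy}>t$,}\\
\text{and this law is a product measure.}
\end{array}
\end{equation}
Let $K_{xy}(t)$ be the cluster of $y$ in $O_t\cap E_{xy}$. If it is finite, let $N_{xy}(t)$ be the number of closed edges of $E_{xy}$ that touch it. Otherwise put $N_{xy}(t):=0$. By invariance,
\[
q_t(j):=\P[N_{xy}(t)=j\,|\,U_{xy}>t]
\]
does not depend on $(x,y)$.

For $f=(v,w)\in\partial S$, let $\beta_f$ be the first time at which $w$ lies in an infinite open cluster, or $\infty$ if there is none. A first time exists by K\"onig's lemma. Define a marked point process $\Pi_f$ as follows. Whenever an edge $(x,y)$ of $T_{vw}$, oriented away from $w$ and with $x\in K_f(t)$, is activated at a time $t<\beta_f$, we record the point $(t,j)$ with $j:=N_{xy}(t)$. By \eqref{frz}, this edge freezes if $K_{xy}(t)$ is infinite and opens otherwise. In both cases $N_f$ changes by $j-1$. Also, $N_f(0)=b$.

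Let $D_s$ be the set of vertices joined in $O_s$ to an endvertex of an edge of $E_S$. Let $\mathcal H_t$ be generated by $(U_e)_{e\in E_S}$ and, for all $s\leq t$, by $D_s$ and the states at time $s$ of the edges touching $D_s$. Let $Z\geq0$ be predictable for this filtration, and let $(x,y)$ be an edge of $T_{vw}$ oriented away from $w$. Until $(x,y)$ is activated, the filtration sees only $H_{yx}$. So on $\{U_{xy}\geq t\}$, we can write
\[
Z(t)1_{\{t<\beta_f,\ x\in K_f(t)\}}=\ell\big(t,H_{yx}(t)\big)
\]
for some measurable $\ell$. Here we also use that an edge can only open between two finite clusters. By \eqref{atjump},
\[
\E\Big[\ell\big(U_{xy},H_{yx}(U_{xy})\big)1_{\{N_{xy}(U_{xy})=j\}}\Big]=\E\int_0^1\ell\big(t,H_{yx}(t)\big)1_{\{U_{xy}>t\}}\frac{q_t(j)}{1-t}\,\di t.
\]
Summing over $(x,y)$, we see that before time $\beta_f$, points of $\Pi_f$ with mark $j$ arrive with $(\mathcal H_t)$-intensity
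\begin{equation}\label{rate}
N_f(t-)\,q_t(j)/(1-t).
\end{equation}

If $\Pi_f$ has finitely many points before $\beta_f$, we continue it after $\beta_f$ with independent randomness. The continuation has intensity \eqref{rate}, where $N_f$ now stands for $b$ plus the sum of $j-1$ over the points so far. Let $\zeta_f$ be the first accumulation time of the continued process in $[0,1)$, or $\infty$ if there is none.

Stop each continued process at its $m$-th point. Different processes have no common points. Their joint compensator is a fixed functional of their own past, the same as for independent copies of the Markov process with rates \eqref{rate}. The compensator of a nonexplosive marked point process determines its conditional law given the initial $\sigma$-field \cite[Thm~3.4]{Jac75}. Letting $m\to\infty$, we find that the $\zeta_f$ are i.i.d.\ and independent of $(U_e)_{e\in E_S}$, with a law $\mu$ that depends only on $q$.

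It remains to identify the infinite clusters. If $\zeta_f\leq t$, then $\beta_f\leq t$, since a finite cluster cannot account for infinitely many points of $\Pi_f$. So every vertex joined in $O_t$ to the leaf of $f$ lies in an infinite cluster. Conversely, if an endvertex of an edge of $E_S$ lies in an infinite cluster of $O_t$, then it is joined in $O_t\cap E_S$ to the leaf of some $f$ for which $K_f(t)$ is infinite. The cluster $K_f$ grows only at points of $\Pi_f$ before time $\beta_f$, each time by a finite amount. Hence $\zeta_f\leq t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:sep}]
By Lemma~\ref{L:bdry} and \eqref{frz}, the set $F\cap E_S$ obeys the following rule. An edge $e$ belongs to it if and only if an endvertex of $e$ is joined, by edges of $E_S\setminus F$ activated before $e$, to a leaf $w$ with $\zeta_{vw}\leq U_e$. Going through $E_S$ in order of activation, we see that only one set obeys this rule. By Lemma~\ref{L:path}, it is the set \eqref{FY} obtained from \eqref{rec} with $Y_f:=\zeta_f$ on $\partial S$.

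For $t<1$, consider the probability that $w$ lies in an infinite cluster of $O_t$, given $U_{vw}>t$. Taking $S=\{v\}$ shows that it is $\mu([0,t])$. Taking $S=\{w\}$ shows that it is $\P[\min_{x\neq v}\Phi[U_{wx}](\zeta_{wx})\leq t]$. So $\mu$ solves \eqref{RDE}. We may therefore assume that $F$ is obtained by \eqref{FY} from the $\mu$-process, and it remains to prove that $\mu=\nu$.

We claim that
\begin{equation}\label{sub}
btg_\mu(t)^{b-1}\leq1\qquad(t<1).
\end{equation}
Suppose that this fails for some $t$, and let $e=\{v,w\}$. By Lemma~\ref{L:GW} and \eqref{indep}, with positive probability $\mathcal C_{vw}(t)$ is infinite and $t<U_e<Y_e$. On this event, \eqref{back} and induction give $U_{e'}\leq t<Y_{e'}$ for all edges $e'$ of $\mathcal C_{vw}(t)$. So $w$ lies in an infinite cluster of $O_t$, while $U_e>t$ and $e\notin F$. This contradicts \eqref{frz}.

Since $X_{vw}=\Phi[U_{vw}](Y_{vw})$, we have $g_\mu(0)=1$ and $\di g_\mu=t\,\di(g_\mu^b)$. If $g_\mu$ jumped from $x$ to $y<x$ at a time $t<1$, then \eqref{sub} would give
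\[
x-y=t(x^b-y^b)<btx^{b-1}(x-y)\leq x-y,
\]
which is absurd. So $g_\mu$ is continuous and $(1-btg_\mu^{b-1})\,\di g_\mu=0$. By \eqref{sub}, $g_\mu\leq g$, and $g_\mu$ is constant on each interval on which $g_\mu<g$. As $g$ is nonincreasing and $g_\mu(0)=g(0)$, this implies $g_\mu=g$. Hence $\mu=\nu$.
\end{proof}

\subsection{Absence of strong solutions}\label{S:strong}

Assume, contrary to Theorem~\ref{T:strong}, that $(U,V,F)$ is invariant, $(U,F)$ is a solution, and $F$ is a function of $(U,V)$. Fix $0<t<1$ and call the edges of $E_t$ \emph{early}. The \emph{island} of an early edge is its cluster in $E_t$, together with the activation times on that cluster. Other edges have an empty island.

\begin{lemma}[Locality]\label{L:local}
For each edge $e$, the indicator $f(e):=1_{\{e\in F\cap E_t\}}$ is a.s.\ a function of the island of $e$.
\end{lemma}

\begin{proof}
Let $(U',V')$ be a conditionally independent copy of $(U,V)$ given the island of $e$, and let $f'$ be computed from it. We suppose that $\beta:=\P[f(e)\neq f'(e)]>0$ and derive a contradiction.

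\emph{Step 1: local rules.} Let $f_R(e)$ be the indicator that the conditional probability of $\{f(e)=1\}$, given $U$ and $V$ within distance $R$ of $e$, exceeds $\frac12$. By invariance, we may take $f_R(e)$ to depend only on the isomorphism class of this marked ball. It vanishes unless $e$ is early, and $\P[f_R(e)\neq f(e)]\to0$ as $R\to\infty$. Fix $R$ such that this probability is below $\beta/10$. Then $\P[f_R(e)\neq f'_R(e)]>4\beta/5$.

Let $M\geq1$ and let $K$ be a set of early edges, in any graph with distinct activation times. Call an early edge $e$ a \emph{defect} of $K$ if the following statement is false: $e\in K$ if and only if an endvertex of $e$ lies in a cluster of $\{e'\notin K:U_{e'}<U_e\}$ with at least $M$ vertices. Whether $e$ is a defect can be decided within distance $M$ of $e$. On a finite graph, $K$ is determined by its defects and by the early edges with their times, as one sees by going through the edges in order of activation.

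Let $0<\delta<\frac12$. By \eqref{frz}, the probability that $e$ is a defect of $F\cap E_t$ tends to zero as $M\to\infty$. So we can choose $M$, and then $L$, such that
\begin{equation}\label{good}
\P\big[e\text{ is a defect of }\{f_L=1\}\big]<\delta\quad\text{and}\quad\P[f_L(e)\neq f_R(e)]<\beta/5.
\end{equation}

\emph{Step 2: finite graphs.} Let $\Gamma$ be the $d$-regular configuration model with $n$ vertices and $m=dn/2$ edges, equipped with i.i.d.\ marks $U$ and $V$. We apply $f_R$ and $f_L$ at edges where the relevant ball is a tree, and we set them to zero elsewhere. Let $\mathcal E$ record the early edges and their times. Given $\mathcal E$, the remaining half-edges are matched uniformly, and the remaining marks are independent. Let $\Gamma'$ be a conditionally independent copy of $\Gamma$ given $\mathcal E$. Let $N$ be the number of early edges at which $f_R$ takes different values in $\Gamma$ and $\Gamma'$.

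Explore the balls of radius $R$ around a uniformly chosen early edge in $\Gamma$ and in $\Gamma'$. With probability tending to one, both are trees and they meet only in the common island. So their joint law converges to that of the corresponding balls in $(U,V)$ and $(U',V')$, given that $e$ is early. Hence $\E[N]\geq4\beta m/5$ for large $n$. Since $N\leq m$, it follows that
\begin{equation}\label{mean}
\E[N\,|\,\mathcal E]\geq3\beta m/5
\end{equation}
with probability at least $\beta/5$.

Switching two matched pairs or changing one mark alters $N$ by at most a constant that depends only on $R$ and $d$. We apply Azuma's inequality to the martingale that exposes the pairs and marks one by one, as in \cite[Thm~2.19]{Wor99}. On the event \eqref{mean}, this gives
\begin{equation}\label{azuma}
\P[N\leq2\beta m/5\,|\,\mathcal E]\leq e^{-c'm},
\end{equation}
where $c'>0$ depends only on $R$, $d$ and $\beta$, and not on $\delta$.

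\emph{Step 3: counting.} Call $\Gamma$ good if $K:=\{f_L=1\}$ has at most $\delta m$ defects and $f_L\neq f_R$ on at most $\beta m/5$ edges. By \eqref{good} and the law of large numbers for local statistics of the configuration model, $\Gamma$ is good with probability tending to one. So for large $n$, there is a value of $\mathcal E$ for which \eqref{mean} holds and $\P[\Gamma\text{ is good}\,|\,\mathcal E]\geq\frac12$.

For this value of $\mathcal E$, good graphs produce at most $\sum_{j\leq\delta m}\binom mj\leq e^{\mathsf h(\delta)m}$ different sets $K$, where $\mathsf h$ is the binary entropy function. Let $K'$ be the corresponding set in $\Gamma'$. By the Cauchy--Schwarz inequality,
\[
\P\big[\Gamma\text{ and }\Gamma'\text{ are good and }K=K'\,\big|\,\mathcal E\big]\geq\tfrac14e^{-\mathsf h(\delta)m}.
\]
On this event, $N\leq2\beta m/5$. If we choose $\delta$ such that $\mathsf h(\delta)<c'$, this contradicts \eqref{azuma} for large $n$.
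\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:strong}]
Letting $t\uparrow1$ in Lemma~\ref{L:local}, we see that $F$ is a.s.\ a function of $U$. Moreover, on $\{U_{vw}>t\}$ the islands of the edges in $E_{vw}$ are determined by $\Om_{vw}$, and hence so is $H_{vw}(t)$. Thus $(U,F)$ is separated. By Theorem~\ref{T:sep}, it has the law of Aldous' solution.

In Aldous' solution, let $F'$ be obtained by \eqref{FY} from a conditionally independent copy $Y'$ of all burning times given $U$. For $e=\{v,w\}$, \eqref{indep} and Proposition~\ref{P:biv} give
\[
\P[e\in F'\setminus F]\geq\P\big[Y'_{vw}\leq U_e<Y_{vw}\leq1,\ Y_{wv}=\infty\big]=C_0(1)\,g(1)^b>0.
\]
So $F$ is not a function of $U$, a contradiction.
\end{proof}

\begin{thebibliography}{BKN12}

\bibitem[AB05]{AB05}
D.J.~Aldous and A.~Bandyopadhyay.
A survey of max-type recursive distributional equations.
\emph{Ann.\ Appl.\ Probab.}~15 (2005), 1047--1110.

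\bibitem[Ald00]{Ald00}
D.J.~Aldous.
The percolation process on a tree where infinite clusters are frozen.
\emph{Math.\ Proc.\ Cambridge Philos.\ Soc.}~128 (2000), 465--477.

\bibitem[Ban04]{Ban04}
A.~Bandyopadhyay.
Bivariate uniqueness and endogeny for recursive distributional equations: two examples.
Preprint (2004), arXiv:math/0407175.

\bibitem[BKN12]{BKN12}
J.~van den Berg, D.~Kiss, and P.~Nolin.
A percolation process on the binary tree where large finite clusters are frozen.
\emph{Electron.\ Commun.\ Probab.}~17 (2012), arXiv:1105.1977.

\bibitem[BT01]{BT01}
J.~van den Berg and B.~T\'oth.
A signal-recovery system: asymptotic properties, and construction of an infinite-volume process.
\emph{Stochastic Process.\ Appl.}~96 (2001), 177--190.

\bibitem[Jac75]{Jac75}
J.~Jacod.
Multivariate point processes: predictable projection, Radon--Nikodym derivatives, representation of martingales.
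\emph{Z.\ Wahrsch.\ Verw.\ Gebiete}~31 (1975), 235--253.

\bibitem[Ker14]{Ker14}
D.~Kerr.
Bernoulli actions of sofic groups have completely positive entropy.
\emph{Israel J.\ Math.}~202 (2014), 461--474.

\bibitem[OW87]{OW87}
D.S.~Ornstein and B.~Weiss.
Entropy and isomorphism theorems for actions of amenable groups.
\emph{J.\ Analyse Math.}~48 (1987), 1--141.

\bibitem[RSS22]{RSS22}
B.~R\'ath, J.M.~Swart, and M.~Sz\H oke.
A phase transition between endogeny and nonendogeny.
\emph{Electron.\ J.\ Probab.}~27 (2022), arXiv:2103.14408.

\bibitem[RST21]{RST21}
B.~R\'ath, J.M.~Swart, and T.~Terpai.
Frozen percolation on the binary tree is nonendogenous.
\emph{Ann.\ Probab.}~49 (2021), 2272--2316.

\bibitem[Wor99]{Wor99}
N.C.~Wormald.
Models of random regular graphs.
In \emph{Surveys in Combinatorics 1999}, Cambridge University Press, 1999, 239--298.

\end{thebibliography}
\end{document}
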